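\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\trivlist\item[\hskip\labelsep\textit{Proof of the claim}.]\ignorespaces}{\hfill$\vartriangleleft$\endtrivlist}
\newcommand{\odd}{\xrightarrow{\text{odd}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}

\title{Homomorphism counts determine graphs only if large cliques\\ appear as minors and strong immersions at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jim\'enez, Moore, Quiroz and Yoo showed that homomorphism counts from a proper immersion-closed class do not determine graphs up to isomorphism. The same statement for minor-closed classes, conjectured by Roberson, was recently proved by Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young. Building on the latter result, we prove a common generalization. It is enough to exclude some clique as a \emph{routed minor}, that is, as a minor whose branch sets also carry a strong immersion of the same clique. In particular, the conclusion holds for every proper class closed under strong immersions.

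By a separate argument, we show that an oddomorphism to $K_{84t+84}$ forces a $K_t$-immersion, and that an oddomorphism to $K_{132t+84}$ forces a strong one. This replaces the cubic bound of Jim\'enez, Moore, Quiroz and Yoo by a linear bound, as they conjectured.
\end{abstract}

\section{Introduction}

Many tests for graph isomorphism can be described by counting homomorphisms. A \underline{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ that sends edges to edges, and $\hom(F,G)$ is the number of these maps. For a graph class $\M$, write $G=_\M H$ when $\hom(F,G)=\hom(F,H)$ for every $F\in\M$. By a theorem of Lov\'asz \cite{Lov67}, this relation is isomorphism when $\M$ consists of all graphs. Dvo\v{r}\'ak \cite{Dvo10} showed that the $2$-degenerate graphs already suffice, while the graphs of treewidth at most $k$ give the $k$-dimensional Weisfeiler--Leman test. Which classes are rich enough to determine every graph? Table~\ref{tab} collects some answers.

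\begin{table}[h]
\centering
\begin{tabular}{|l|c|l|}
\hline
\textbf{Graphs in $\M$} & \textbf{Is $=_\M$ isomorphism?} & \textbf{Reference}\\ \hline
No $K_5$ topological minor & Yes & \cite{NS}\\ \hline
Maximum degree at most $d$ & No & \cite{Rob}\\ \hline
No $K_t$-immersion & No & \cite{JMQY}\\ \hline
No $K_t$ minor & No & \cite{KMNRSY}\\ \hline
No strong $K_t$-immersion & No & Corollary~\ref{cor:strong}\\ \hline
No routed $K_t$ minor & No & Theorem~\ref{thm:main}\\ \hline
\end{tabular}
\caption{The distinguishing power of some sparse classes.}
\label{tab}
\end{table}

Call a class \underline{proper} if it omits some graph. Our starting point is the following theorem of Jim\'enez, Moore, Quiroz and Yoo, which extends Roberson's result for bounded degree \cite{Rob}.

\begin{theorem}[\cite{JMQY}]\label{thm:JMQY}
For every proper immersion-closed class $\M$, the relation $=_\M$ is not isomorphism.
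\end{theorem}

Roberson had conjectured the same for minor-closed classes. Neuen and Seppelt \cite{NS} proved the vortex-free case, and Kristj\'ansson, Moore, Neuen, Roberson, Seppelt and Young proved the full conjecture in a recent working paper \cite{KMNRSY}. The obvious common generalization of the two theorems, to classes closed under topological minors, is false \cite{NS}. We show that there is a common generalization nonetheless.

\begin{theorem}\label{thm:main}
For every proper class $\M$ closed under routed minors, the relation $=_\M$ is not isomorphism.
\end{theorem}

The containment relations involved are as follows.

\begin{definition}
An \underline{immersion} of $H$ in $F$ consists of distinct vertices $r_v\in V(F)$ for $v\in V(H)$ and pairwise edge-disjoint paths $P_{uv}$ from $r_u$ to $r_v$ for $uv\in E(H)$. It is \underline{strong} if no $r_w$ is an internal vertex of any of these paths.

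We say that $H$ is a \underline{routed minor} of $F$ if there are such an immersion and pairwise disjoint connected vertex sets $B_v\ni r_v$ such that each $P_{uv}$ consists of a path in $F[B_u]$, a single edge, and a path in $F[B_v]$.
\end{definition}

A topological minor is a routed minor, and a routed minor is both a minor and a strong immersion. So a class that is closed under minors, immersions or strong immersions is closed under routed minors. Theorem~\ref{thm:main} therefore contains both theorems above, as well as the following.

\begin{corollary}\label{cor:strong}
For every proper class $\M$ closed under strong immersions, the relation $=_\M$ is not isomorphism.
\end{corollary}

This corollary already covers classes that lie in no proper minor-closed or immersion-closed class. Consider the graphs with no strong $K_5$-immersion. They include all subcubic graphs, which have arbitrarily large clique minors. They also include the graphs obtained from a path by replacing each edge with many paths of length two, which have arbitrarily large clique immersions. The graphs with no routed $K_5$ minor include, in addition, all planar graphs, and these have arbitrarily large strong clique immersions.

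As in \cite{JMQY}, we work with the oddomorphisms of Roberson \cite{Rob}.

\begin{definition}
Let $f$ be a homomorphism from $F$ to $G$. A vertex $x$ of $F$ is \underline{odd} (\underline{even}) if it has an odd (even) number of neighbours in $f^{-1}(v)$ for every neighbour $v$ of $f(x)$. We call $f$ an \underline{oddomorphism} if each vertex is odd or even and each set $f^{-1}(v)$ contains an odd number of odd vertices. If there is such a map, we write $F\odd G$.
\end{definition}

Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:routed}
For every $t$ there is an $N$ such that every graph $F$ with $F\odd K_N$ contains $K_t$ as a routed minor.
\end{theorem}

The earlier results give a large clique minor and a large clique immersion in $F$, but do not relate the two. A disjoint union of a subcubic graph and a planar graph can have both and yet has no routed $K_5$ minor.

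For immersions we also find the correct order of magnitude of $N$. Jim\'enez, Moore, Quiroz and Yoo proved that $N=\binom t2(7t+7)$ forces a $K_t$-immersion, and conjectured that $N=ct$ suffices for some constant $c$. We prove this conjecture, also for strong immersions and for targets other than cliques.

\begin{theorem}\label{thm:linear}
Suppose that $F\odd G$.
\begin{enumerate}[label=(\roman*)]
\item If $G$ has a $K_{84t+84}$-immersion, then $F$ has a $K_t$-immersion.
\item If $G$ has a strong $K_{132t+84}$-immersion, then $F$ has a strong $K_t$-immersion.
\end{enumerate}
\end{theorem}

The bounds are optimal up to the constant factors, since $K_{t-1}\odd K_{t-1}$. We do not determine the best constants.

Another conjecture in \cite{JMQY} asserts that distinct classes closed under immersions and disjoint unions define distinct relations $=_\M$. Kristj\'ansson has refuted it (see the account in \cite[Section~1]{Cer}). By the next corollary, two such classes that define the same relation still have largest cliques of the same order, up to a constant factor.

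\begin{corollary}\label{cor:closure}
Let $G$ be a connected graph with a $K_{84t+84}$-immersion. Then there are graphs $G_0,G_1$ with $\hom(G,G_0)\neq\hom(G,G_1)$ such that $\hom(F,G_0)=\hom(F,G_1)$ for every $F$ with no $K_t$-immersion. The same holds for strong immersions, with $132t+84$ in place of $84t+84$.
\end{corollary}

Section~\ref{sec:prelims} gathers the tools. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear} and Theorem~\ref{thm:routed} in Section~\ref{sec:routed}. The statements on homomorphism counts are deduced in Section~\ref{sec:hom}. The working paper \cite{KMNRSY} is needed for Theorems~\ref{thm:main} and~\ref{thm:routed} only; Theorem~\ref{thm:linear} and Corollaries~\ref{cor:strong} and~\ref{cor:closure} are proved without it. We close this section with an outline of the two arguments.

For Theorem~\ref{thm:linear} we keep the plan of \cite{JMQY}, which is to split off edges until a simple graph of large minimum degree appears. The cubic bound arises there because $\binom t2$ paths are reserved in order to merge two vertices. We never merge vertices. Instead, if a set of odd vertices of one colour is left by edges of only a few colour pairs, we use the other pairs to make all its vertices even, and remove it. When no such set remains, we cut the colour classes into highly edge-connected pieces. On average a piece is adjacent to linearly many others, and we route the edges between pieces to suitable vertices inside them.

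For Theorem~\ref{thm:routed}, parity singles out one side of each small vertex cut. We use \cite{KMNRSY} to find a clique minor that always lies on this side. Parity also shows that, after any few vertices are deleted, some vertex cannot be separated from that minor by a small \emph{edge} cut. From $t$ such vertices in turn we grow edge-disjoint paths towards the minor, and then we link their ends through it.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and results on immersions}

Graphs are finite and simple. Multigraphs may have parallel edges, and loops are discarded whenever they arise. For a vertex set $X$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. We identify components with their vertex sets. A \underline{$Y$--$Z$ path} meets $Y$ exactly in its first vertex and $Z$ exactly in its last; it may be a single vertex. Sums of sets are symmetric differences, and $[n]=\{1,\dots,n\}$.

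Immersion and strong immersion are transitive relations on multigraphs. To \underline{split off} a vertex $v$ of even degree is to pair up its edges, replace each pair $vx,vy$ by an edge $xy$, and delete $v$. The result is strongly immersed in the original multigraph.

\begin{theorem}[Lov\'asz \cite{Lov79}]\label{thm:split}
Let $q\ge2$. In a $q$-edge-connected multigraph with at least three vertices, any vertex of even degree can be split off so that the result is $q$-edge-connected.
\end{theorem}

\begin{theorem}[\cite{GLW,DY}]\label{thm:mindeg}
A graph of minimum degree at least $7t+7$ has a $K_t$-immersion. A graph of minimum degree at least $11t+7$ has a strong $K_t$-immersion.
\end{theorem}

\subsection{Clique models}

A \underline{clique model} is a family of disjoint, nonempty, connected and pairwise adjacent vertex sets, called \underline{branch sets}. It is \underline{rooted at $Y$} if it has $|Y|$ branch sets, each containing one vertex of $Y$. We use the following standard form of a lemma of Robertson and Seymour.

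\begin{theorem}[\cite{RS}]\label{thm:RS}
Let $Y\subseteq V(F)$, and let a clique model in $F$ with at least $2|Y|$ branch sets be given. Suppose that $|N(X)|\ge|Y|$ for every $X\subseteq V(F)\setminus Y$ that contains a branch set. Then $F$ has a clique model rooted at $Y$.
\end{theorem}

Fix a clique model in $F$ with at least $3k$ branch sets, where $k\ge1$. If $|Z|\le k$, then the branch sets that avoid $Z$ all lie in one component of $F-Z$, which we denote by $C(Z)$. We say that $Z$ \underline{cuts off} $Y$ if $Y\cap C(Z)=\emptyset$. A set $Y$ of at most $k$ vertices is \underline{free} if no set of fewer than $|Y|$ vertices cuts it off.

\begin{lemma}\label{lem:free}
Let $Y$ and $Z$ have at most $k$ vertices each.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ cuts off $Y$, then $C(Z)\subseteq C(Y)$. A smallest set that cuts off $Y$ is free.
\item If $Z$ is free, then $N(C(Z))=Z$. If moreover $Z$ cuts off $Y$, then all vertices of a $Y$--$Z$ path, except the first, lie in $C(Y)\setminus C(Z)$.
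\item If $Y$ is free and $Z$ cuts off $Y$, then there are $|Y|$ disjoint $Y$--$Z$ paths.
\item If $Y$ is free, then $F[Y\cup C(Y)]$ has a clique model rooted at $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $C(Z)$ is connected, avoids $Y$ and contains a branch set, so it lies in $C(Y)$. It follows that cutting off is transitive, which gives the second statement.

(b) If some $z\in Z$ had no neighbour in $C(Z)$, then $Z\setminus\{z\}$ would cut off $Z$. If $Z$ cuts off $Y$, then (a) now gives $Z\subseteq Y\cup C(Y)$. So a nontrivial $Y$--$Z$ path ends in $C(Y)$, and lies in $C(Y)$ after its first vertex. It avoids $C(Z)$, because it starts outside $C(Z)$ and meets $Z$ only at its end.

(c) Let $|Z'|<|Y|$. Then $C(Z')$ meets $Y$. It also meets $C(Z)$, since some branch set avoids $Z\cup Z'$. So $F-Z'$ has a path from $Y$ to $C(Z)$, and this path meets $Z$. Now apply Menger's theorem.

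(d) At least $2k$ branch sets lie in $C(Y)$. If $X\subseteq C(Y)$ contained one of them and had $|N(X)|<|Y|$, then $N(X)$ would cut off $Y$. Hence Theorem~\ref{thm:RS} applies in $F[Y\cup C(Y)]$.
\end{proof}

\subsection{Oddomorphisms and labellings}

We need two known results on oddomorphisms. The second is quoted from the description of \cite{KMNRSY} given in \cite[Section~1]{Cer}.

\begin{theorem}[{\cite[Theorem~3.13]{Rob}}]\label{thm:Rob}
For every connected graph $G$ there are graphs $G_0,G_1$ with the following property. For every $F$, we have $\hom(F,G_0)\ne\hom(F,G_1)$ if and only if some homomorphism from $F$ to $G$ restricts to an oddomorphism from a subgraph of $F$ to $G$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.3]{KMNRSY}}]\label{thm:minor}
For every $t$ there is a $w(t)$ such that $F\odd K_{w(t)}$ implies that $F$ has a $K_t$ minor.
\end{theorem}

By deleting colour classes, the same conclusion follows from $F\odd K_n$ for any $n\ge w(t)$.

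In Section~\ref{sec:routed} it is convenient to allow improper colourings. Let $E_i$ be the set of edges of $K_n$ at the vertex $i\in[n]$.

\begin{definition}
An \underline{$n$-labelling} of $F$ consists of a colouring $c:V(F)\to[n]$, a set $O$ containing an odd number of vertices of each colour, and a label $\lambda(xy)\subseteq E_{c(x)}\cap E_{c(y)}$ for each edge $xy$, such that
\[
\sum_{e\ni x}\lambda(e)=\begin{cases}E_{c(x)}&\text{if }x\in O,\\ \emptyset&\text{otherwise.}\end{cases}
\]
It is \underline{thin} if each label has at most one element.
\end{definition}

An oddomorphism $c$ to $K_n$ gives a thin labelling, in which $O$ is the set of odd vertices and $\lambda(xy)=\{c(x)c(y)\}$. Conversely, a graph with an $n$-labelling has a minor with an oddomorphism to $K_n$. To see this, contract the monochromatic edges one at a time. Put the new vertex in $O$ if exactly one of the two ends was in $O$, and add up the labels of parallel edges. At the end, delete the edges with empty label.

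For $X\subseteq V(F)$, let $\phi(X)$ be the set of colours that occur an odd number of times in $X\cap O$. Summing the vertex equations over $X$ gives
\begin{equation}\label{eq:cut}
\sum_{e\in\delta_F(X)}\lambda(e)=\delta_{K_n}(\phi(X)).
\end{equation}
Suppose that $|N(X)|<n$. Every edge of $K_n$ on the left side has an end in $c(N(X))$. Hence $\phi(X)$ contains either all or none of the colours outside $c(N(X))$. We call $X$ \underline{charged} in the first case and \underline{neutral} in the second.

If $|Y|<n$, then any one colour outside $c(Y)$ decides which unions of components of $F-Y$ are charged. So such a union is charged exactly when it contains an odd number of charged components. In particular, $F-Y$ has an odd number of charged components.

The next lemma is a variant of the reduction across separators of Neuen and Seppelt \cite{NS}.

\begin{lemma}\label{lem:torso}
Let $X$ be a neutral set in an $n$-labelling of $F$, and let $Y=N(X)$. Let $F'$ be obtained from $F-X$ by making $Y$ a clique. Then $F'$ has an $n$-labelling with the same colours, in which $O$ is unchanged on $V(F')\setminus Y$.
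\end{lemma}

\begin{proof}
Give the new edges empty labels. The equation at $y\in Y$ now fails by the sum $\xi_y\subseteq E_{c(y)}$ of the labels on the edges from $y$ to $X$. For each $i\in c(Y)$, choose $y_i\in Y$ of colour $i$. For every other $y\in Y$ of colour $i$, add $\xi_y$ to the label of $yy_i$. For each $i\in\phi(X)\subseteq c(Y)$, change whether $y_i$ belongs to $O$. Now $O$ again has an odd number of vertices of each colour.

The only equations that can still fail are those at the vertices $y_i$, say by $\zeta_i\subseteq E_i$. By \eqref{eq:cut},
\[
\sum_{i\in c(Y)}\zeta_i=\sum_{y\in Y}\xi_y+\sum_{i\in\phi(X)}E_i=\emptyset .
\]
So if $ij\in\zeta_i$, then $j\in c(Y)$ and $ij\in\zeta_j$. Adding each such edge $ij$ to the label of $y_iy_j$ repairs all the equations.
\end{proof}

\section{A linear bound for oddomorphisms and clique immersions}\label{sec:linear}

The goal of this section is Theorem~\ref{thm:linear}. We retain only the following information from the oddomorphism.

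\begin{definition}
An \underline{$n$-system} in a multigraph consists of disjoint vertex sets $T_1,\dots,T_n$ of odd size and disjoint edge sets $J_{ij}=J_{ji}$, one for each pair of distinct $i,j\in[n]$, such that
\begin{enumerate}
\item the vertices of odd degree in $J_{ij}$ are exactly those of $T_i\cup T_j$, and
\item no edge of $J_{ij}$ has an end in $T_l$ with $l\notin\{i,j\}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:system}
Suppose that $F\odd G$ and $n\ge2$. If $G$ has a strong $K_n$-immersion, then $F$ has an $n$-system. If $G$ has a $K_n$-immersion, then some multigraph immersed in $F$ has an $n$-system.
\end{lemma}

\begin{proof}
Let $O_v$ be the set of odd vertices mapped to $v\in V(G)$. In the set of edges of $F$ mapped to an edge $uv$, the vertices of odd degree are those of $O_u\cup O_v$. Given an immersion in $G$ with vertices $r_i$ and paths $P_{ij}$, let $T_i=O_{r_i}$ and let $J_{ij}$ be the set of edges mapped into $P_{ij}$. Summing along $P_{ij}$ gives the first condition. The second holds if the immersion is strong.

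In general, $J_{ij}$ contains edge-disjoint paths that pair up its vertices of odd degree. Replace each of these paths by an edge. This gives a multigraph on $\bigcup_iT_i$ that is immersed in $F$. In it, $J_{ij}$ has become a perfect matching of $T_i\cup T_j$, so both conditions hold.
\end{proof}

The next lemma will select the vertices to which we route inside a highly connected piece.

\begin{lemma}\label{lem:roots}
Let $d\ge1$, and let $H$ be a $2d$-edge-connected multigraph or a single vertex. Let $p:V(H)\to\mathbb Z_{\ge0}$ satisfy $\sum_vp(v)\ge d$. Then there are a nonempty set $R\subseteq V(H)$ and a family of edge-disjoint, possibly trivial, paths such that
\begin{enumerate}
\item exactly $p(v)$ paths start at each vertex $v$,
\item each path meets $R$ exactly in its last vertex, and
\item at least $d$ paths end at each vertex of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
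If $\sum_vp(v)\le2d$, let $R$ be any single vertex and use Menger's theorem. Otherwise add a vertex $s$, join it to each $v$ by $p(v)$ edges, and then double all edges. The resulting multigraph $H^+$ is $4d$-edge-connected and has even degrees.

Suppose that some vertex $v\ne s$ has at most half of its edges going to $s$. Split it off by Theorem~\ref{thm:split}. We may assume that no two edges $vs$ are paired. Indeed, if there is such a pair, then there is also a pair $vx,vy$ with $x,y\ne s$. Re-pairing these four edges replaces $xy$ by $xs$ and $sy$, which makes no cut smaller. Thus we can remove $v$ while preserving $4d$-edge-connectivity, even degrees and the degree of $s$.

Repeat this as long as possible, and let $R$ be the set of remaining vertices other than $s$. Then $R$ is nonempty, and each of its vertices has more than $2d$ edges to $s$. These edges correspond to edge-disjoint trails in $H^+$ from $s$ to $R$. The trails use all edges at $s$ and have no internal vertex in $R\cup\{s\}$.

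Send half a unit along each trail. This gives a flow in $H$ in which each $v$ supplies $p(v)$ units, each edge carries at most one unit, and each vertex of $R$ absorbs at least $d$ units. No other vertex absorbs anything. Orient the edges by their net flow and discard those with net flow zero. No arc has its tail in $R$. All the bounds are integers, so this digraph has an integral flow with the same properties. Decompose it into paths and cycles, and keep the paths.
\end{proof}

\begin{lemma}\label{lem:dense}
Let $d\ge1$. A multigraph with a $12d$-system contains a strong immersion of a simple graph of minimum degree at least $d$.
\end{lemma}

\begin{proof}
Let $n=12d$. Among the multigraphs that are strongly immersed in the given one and have an $n$-system, choose $D$ with $|V(D)|+|E(D)|$ minimum. In \emph{every} $n$-system of $D$, the sets $J_{ij}$ cover $E(D)$ and the sets $T_i$ cover $V(D)$. Indeed, an uncovered edge could be deleted. An uncovered vertex has even degree in each $J_{ij}$, so it could be split off by pairing edges within each $J_{ij}$. Fix an $n$-system of $D$. Every edge of $J_{ij}$ then has both ends in $T_i\cup T_j$.

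\begin{claim*}
If $\emptyset\ne A\subseteq T_i$, then $\delta(A)$ meets $J_{ij}$ for at least $6d$ indices $j$.
\end{claim*}

\begin{claimproof}
Let $S$ be the set of these indices, and let $L=[n]\setminus(S\cup\{i\})$. Suppose that $|S|<6d$. Then $|L|\ge6d$, so there is an injection $\sigma:S\to L$. For $l\in L$, let $I_l$ be the set of edges of $J_{il}$ with an end in $A$. These edges have both ends in $A$, and the vertices of odd degree in $I_l$ are exactly those of $A$. In particular, $|A|$ is even.

Replace $T_i$ by $T_i\setminus A$. Replace $J_{il}$ by $J_{il}\setminus I_l$ for each $l\in L$, and $J_{ij}$ by $J_{ij}\cup I_{\sigma(j)}$ for each $j\in S$. The edge sets remain disjoint, and in each modified set the parity of the degree changes exactly on $A$. We obtain an $n$-system of $D$ that does not cover $A$, a contradiction.
\end{claimproof}

Start with the partition $\{T_1,\dots,T_n\}$. Whenever a part can be divided into two nonempty sets with fewer than $2d$ edges between them, divide it. Let $\mathcal P$ be the final partition. For each $P\in\mathcal P$, the multigraph $D[P]$ is $2d$-edge-connected or a single vertex. Call an edge \emph{internal} if its ends lie in the same $T_i$. We made fewer than $|\mathcal P|$ divisions, so at most $2d|\mathcal P|$ internal edges join different parts.

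Let $Q$ be the simple graph on $\mathcal P$ in which two parts are adjacent if an edge of $D$ joins them. For each part $P\subseteq T_i$, the claim gives $6d$ edges of $\delta(P)$ from distinct sets $J_{ij}$. Those that are not internal lead to distinct sets $T_j$, and hence to distinct parts. Therefore
\[
\sum_{P\in\mathcal P}\deg_Q(P)\ \ge\ 6d|\mathcal P|-2\cdot2d|\mathcal P|\ =\ 2d|\mathcal P|,
\]
and $Q$ has a nonempty subgraph $Q'$ of minimum degree at least $d$.

For each edge of $Q'$, choose one edge of $D$ between the two parts. For each $P\in V(Q')$, apply Lemma~\ref{lem:roots} to $D[P]$, where $p(v)$ is the number of chosen edges at $v$. Let $R$ be the union of the resulting sets. The paths from the lemma extend the chosen edges at both ends to edge-disjoint paths that meet $R$ exactly in their ends. Each vertex of $R$ is an end of at least $d$ of them. No two have the same pair of ends, since they join different pairs of parts. So they form a strong immersion of a simple graph on $R$ of minimum degree at least $d$.
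\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Lemma~\ref{lem:system} with $n=12d$, then Lemma~\ref{lem:dense}, and then Theorem~\ref{thm:mindeg}. Take $d=7t+7$ for (i) and $d=11t+7$ for (ii).
\end{proof}

\section{Large oddomorphism implies large routed clique minor}\label{sec:routed}

We turn to Theorem~\ref{thm:routed}. Fix $t\ge2$ and put
\[
k=2^tt^2,\qquad n=\max\{w(4k),\,3k+1\}.
\]
We show that $N=n+4k$ works. Linking paths through a clique minor by means of Theorem~\ref{thm:RS} is a familiar technique for topological minors; see Grohe and Marx \cite{GM}. Here the paths leaving a common root need only be edge-disjoint, and parity will supply the roots.

Call an $n$-labelling of $F$ \underline{focused} if $F-Y$ has exactly one charged component whenever $|Y|\le2k$. We denote this component by $D(Y)$. If $Y\subseteq Y'$ and $|Y'|\le2k$, then $D(Y)\setminus Y'$ is a charged union of components of $F-Y'$. Hence
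\begin{equation}\label{eq:mono}
D(Y')\subseteq D(Y).
\end{equation}

\begin{lemma}\label{lem:focus}
If $F\odd K_{n+4k}$, then some subgraph of $F$ has a thin focused $n$-labelling.
\end{lemma}

\begin{proof}
Consider the labelling given by the oddomorphism. Let $X$ be inclusion-minimal among the charged sets with $|N(X)|\le4k$; the set $V(F)$ is one of these. Put $S=N(X)$ and $F_1=F[X\cup S]$, and choose a set $I$ of $n$ colours outside $c(S)$. Make a label empty unless both ends of its edge have colours in $I$. Remove the vertices with colours outside $I$ from $O$, and recolour them arbitrarily from $I$. A vertex of $F_1$ whose original colour is in $I$ lies in $X$, so all its edges are in $F_1$. We thus have a thin $n$-labelling of $F_1$.

Let $|Y|\le2k$, and suppose that $F_1-Y$ has two charged components $D_1,D_2$. We have $N_F(D_i\cap X)\subseteq Y\cup(D_i\cap S)$. Using a colour of $I$ that does not occur on $Y$, we see that both sets $D_i\cap X$ are charged in the original labelling. In particular, both are nonempty, so both are proper subsets of $X$. For some $i$ we have $|D_i\cap S|\le2k$, and then $|N_F(D_i\cap X)|\le4k$. This contradicts the choice of $X$.
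\end{proof}

\begin{lemma}\label{lem:control}
If $F$ has a focused $n$-labelling, then $F$ has a clique model with $4k$ branch sets such that $C(Y)=D(Y)$ whenever $|Y|\le k$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. Some minor of $F$ has an oddomorphism to $K_n$, so $F$ has a clique model with $4k$ branch sets by Theorem~\ref{thm:minor}. If this model does not work, let $Y$ be a smallest set with $C(Y)\ne D(Y)$. Then $C(Y)$ is neutral. Moreover, $Y$ is free. Indeed, if a smaller set $Z$ cut off $Y$, then $D(Z)=C(Z)\subseteq C(Y)$ would be disjoint from $D(Y)$, although both contain $D(Y\cup Z)$ by \eqref{eq:mono}.

By Lemma~\ref{lem:free}(b), $N(C(Y))=Y$. Let $F'$ be obtained from $F-C(Y)$ by making $Y$ a clique, and give it the labelling of Lemma~\ref{lem:torso}. Let $Z'\subseteq V(F')$ with $|Z'|\le2k$. A component of $F'-Z'$ that avoids $Y$ is a component of $F-Z'$. At most one component meets $Y$, and its union with $C(Y)$ is a component of $F-Z'$. Since $n>3k$, there is a colour outside $c(Y\cup Z')$, and it shows that this correspondence preserves charge. So the labelling of $F'$ is focused, and the charged component of $F'-Z'$ is $D(Z')\setminus C(Y)$.

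By induction, $F'$ has a clique model $\K'$ with the required property. By Lemma~\ref{lem:free}(d), $F[Y\cup C(Y)]$ has a clique model rooted at $Y$. Expand each $y\in Y$ to its branch set in this rooted model, and each other vertex of $F'$ to itself. This turns $\K'$ into a clique model $\K$ in $F$.

Let $Z\subseteq V(F)$ with $|Z|\le k$. We must show that $D(Z)$ contains a branch set of $\K$. Let $Z'$ be the set of vertices of $F'$ whose expansions meet $Z$. Then $|Z'|\le k$ and $Z'\subseteq Y\cup Z$. The set $D(Z')\setminus C(Y)$ contains a branch set of $\K'$. So its expansion is a connected set in $F-Z$ that contains a branch set of $\K$. By \eqref{eq:mono}, the nonempty set $D(Y\cup Z)$ lies in $D(Z')\cap D(Y)\cap D(Z)$. As $D(Y)$ avoids $C(Y)$, the expansion meets $D(Z)$, and so lies in $D(Z)$.
\end{proof}

For the rest of the section, $F$ has a thin focused $n$-labelling and $\K$ is a clique model given by Lemma~\ref{lem:control}. If $|U|\le k$, then at least $3k$ branch sets of $\K$ lie in $C(U)$. In the graph $F[C(U)]$, the terms \emph{free} and \emph{cuts off} refer to these branch sets. The next lemma is the only place where thinness is used.

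\begin{lemma}\label{lem:bush}
Let $U\subseteq V(F)$ and $s\ge1$ satisfy $|U|+s\le k$, and let $H=F[C(U)]$. Then there are a vertex $r$ of $H$, a set $Y$ of $s$ vertices that is free in $H$, and $s$ edge-disjoint paths in $H-C(U\cup Y)$, one from $r$ to each vertex of $Y$.
\end{lemma}

\begin{proof}
Call $X\subseteq V(H)$ \emph{small} if $|\delta_H(X)|<s$ and $X$ meets at most $k$ branch sets of $\K$.

\begin{claim*}
Some vertex $r$ of $H$ lies in no small set.
\end{claim*}

\begin{claimproof}
Let $X$ be small. Then $|U\cup N_F(X)|\le k$. If $X$ were charged, it would contain $D(N_F(X))=C(N_F(X))$, and hence at least $3k$ branch sets. So $X$ is neutral. Since the labelling is thin, the left side of \eqref{eq:cut} contains fewer than $s$ edges of $K_n-c(U)$. This complete graph has more than $2k$ vertices, so each of its nontrivial cuts has at least $2k$ edges. Thus $\phi(X)$ contains all or none of the colours outside $c(U)$. As $X$ is neutral, we get $\phi(X)\subseteq c(U)$.

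Suppose that $V(H)$ can be covered by small sets, and choose a cover of minimum total size. For any two of its members $X,X'$ we have
\[
|\delta_H(X\setminus X')|+|\delta_H(X'\setminus X)|\le|\delta_H(X)|+|\delta_H(X')|,
\]
so one of the two differences is small. By minimality, the cover is a partition. Summing over its parts gives $\phi(C(U))\subseteq c(U)$. But $C(U)=D(U)$ is charged, a contradiction.
\end{claimproof}

Write $C_H(Y)=C(U\cup Y)$ for $Y\subseteq V(H)$ with $|Y|\le s$. Call such a set $Y$ \emph{good} if it is free in $H$ and $H-C_H(Y)$ has edge-disjoint paths from $r$, one to each vertex of $Y$. The set $\{r\}$ is good. It suffices to show that if there is a good set of size $i<s$, then there is one of size $i+1$. Choose a good set $Y$ of size $i$ with $C_H(Y)$ minimal, and direct its paths away from $r$.

Let $X$ be the set of vertices that can be reached from $r$ in $H-C_H(Y)$ by traversing unused edges in either direction and used edges backwards. Suppose that $X\cap Y=\emptyset$. Then every edge of $\delta_H(X)$ is used and directed out of $X$, so $|\delta_H(X)|=i<s$. Also $X$ avoids the at least $3k$ branch sets in $C_H(Y)$. So $X$ is small, contrary to the choice of $r$.

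Hence there is a vertex $y\in X\cap Y$. Augmenting the flow gives $i+1$ edge-disjoint paths from $r$ in $H-C_H(Y)$, two to $y$ and one to each other vertex of $Y$. By Lemma~\ref{lem:free}(b), $y$ has a neighbour $x\in C_H(Y)$. Extend one of the two paths to $x$. If $Y\cup\{x\}$ is free in $H$, then it is good and we are done.

Otherwise, let $Z$ be a smallest set that cuts off $Y\cup\{x\}$ in $H$. Then $Z$ is free, and $|Z|=i$ because $Y$ is free. Moreover $C_H(Z)\subseteq C_H(Y)\setminus\{x\}$. By Lemma~\ref{lem:free}(b) and (c), there are $i$ disjoint $Y$--$Z$ paths which, after their first vertices, lie in $C_H(Y)\setminus C_H(Z)$. Appending them to the original $i$ paths shows that $Z$ is good. This contradicts the choice of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:routed}]
By Lemmas~\ref{lem:focus} and~\ref{lem:control}, we may pass to a subgraph and assume that $F$ and $\K$ are as above. For $i\in[t]$, let $s_i=2^{t-i}t^2$. Then
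\[
\sum_{i=1}^ts_i<k\qquad\text{and}\qquad s_i-\sum_{j>i}s_j=t^2.
\]
Let $U_0=\emptyset$. For $i=1,\dots,t$ in turn, apply Lemma~\ref{lem:bush} to $U_{i-1}$ and $s_i$, obtaining a vertex $r_i$ and a set $Y_i$, and put $U_i=U_{i-1}\cup Y_i$. Let $A_i$ be the vertex set of the union of the paths from $r_i$ to $Y_i$, and let $U=U_t$. Since $A_i\subseteq C(U_{i-1})\setminus C(U_i)$, the sets $A_1,\dots,A_t,C(U)$ are pairwise disjoint.

Let $Z$ be a smallest set that cuts off $U$ in $F$; it is free by Lemma~\ref{lem:free}(a). In $F[C(U_{i-1})]$, the set $Z\cap C(U_{i-1})$ cuts off the free set $Y_i$. By Lemma~\ref{lem:free}(c), this graph has $s_i$ disjoint $Y_i$--$Z$ paths. At least $t^2$ of them avoid $Y_{i+1}\cup\dots\cup Y_t$, and these are $U$--$Z$ paths.

The sets of first vertices of families of disjoint $U$--$Z$ paths are the independent sets of a matroid on $U$, namely a gammoid \cite{Per}. We have shown that each $Y_i$ has rank at least $t^2$. So we can greedily choose an independent set consisting of $t-1$ vertices $y_{ij}$, $j\ne i$, from each $Y_i$. Take disjoint $U$--$Z$ paths from the vertices $y_{ij}$ to vertices $z_{ij}\in Z$. By Lemma~\ref{lem:free}(b), they lie in $C(U)\setminus C(Z)$ after their first vertices.

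By Lemma~\ref{lem:free}(d), $F[Z\cup C(Z)]$ has a clique model rooted at $Z$. For $i<j$, join $z_{ij}$ to $z_{ji}$ by a path inside their two branch sets. Altogether we obtain pairwise disjoint paths $Q_{ij}$ from $y_{ij}$ to $y_{ji}$ whose internal vertices lie in $C(U)$.

Let $B_i$ consist of $A_i$ and the internal vertices of the paths $Q_{ij}$ with $j>i$. These sets are connected and pairwise disjoint. For $i<j$, let $P_{ij}$ follow the path from $r_i$ to $y_{ij}$ given by Lemma~\ref{lem:bush}, then $Q_{ij}$, and then the corresponding path from $y_{ji}$ to $r_j$. The paths $P_{ij}$ are edge-disjoint, and each consists of a path in $F[B_i]$, a single edge, and a path in $F[B_j]$. So $K_t$ is a routed minor of $F$.
\end{proof}

\section{From oddomorphisms to homomorphism counts}\label{sec:hom}

It remains to apply Theorem~\ref{thm:Rob}, in the same way as in \cite{Rob,JMQY}. The identity map is an oddomorphism, so the graphs in that theorem satisfy $\hom(G,G_0)\ne\hom(G,G_1)$. In particular, they are not isomorphic.

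\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $t$ be the number of vertices of some graph outside $\M$. That graph is a routed minor of every graph with a routed $K_t$ minor, so no member of $\M$ has a routed $K_t$ minor. Take $N$ from Theorem~\ref{thm:routed} and apply Theorem~\ref{thm:Rob} to $G=K_N$. If $\hom(F,G_0)\ne\hom(F,G_1)$, then a subgraph of $F$ has an oddomorphism to $K_N$. Hence $F$ has a routed $K_t$ minor, and $F\notin\M$. Thus $G_0=_\M G_1$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:closure} and~\ref{cor:strong}]
For Corollary~\ref{cor:closure}, apply Theorem~\ref{thm:Rob} to $G$. If $\hom(F,G_0)\ne\hom(F,G_1)$, then a subgraph of $F$ has an oddomorphism to $G$. By Theorem~\ref{thm:linear}, $F$ has a $K_t$-immersion, or a strong one in the second case.

For Corollary~\ref{cor:strong}, note that there is a $t$ such that no member of $\M$ has a strong $K_t$-immersion. Now apply Corollary~\ref{cor:closure} with $G=K_{132t+84}$.
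\end{proof}

\end{document}
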